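\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\ep{\varepsilon}
\def\Ind{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\title{The speed of $N$-particle branching random walk\\ with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $N$-particle branching random walk, each of $N$ particles has two children, the children make independent non-negative jumps, and the $N$ right-most children survive. B\'erard and Maillard determined the growth of this system for large $N$ when the jumps have regularly varying tails. We remove every assumption on the jump law. We construct a one-dimensional process, a stairs process with ramps, which gives the position of the cloud to first order as soon as $N$ and the ratio of time to $\log N$ are large, uniformly over all laws. When the jumps are integrable, the speeds of the two processes agree up to a relative error $O(\log\log N/\log N)$, with a universal constant, and this order is attained. We deduce an explicit equivalent of the speed for all rapidly varying tails without exponential moments, and an expansion in cumulants for stretched exponential tails. When the mean is infinite, the position of the cloud is equivalent to the sum of all jumps, for each fixed $N$.
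\end{abstract}

\section{Introduction}

\subsection{Definitions}

\paragraph{The $N$-BRW.}
Let $X$ be a random variable with values in $\R_+$. Nothing else is assumed about its law unless we say so. Fix an integer $N\ge3$, write $[N]=\{1,\dots,N\}$, and set
\[
\ell=\lceil\log_2N\rceil,\qquad \ep_N=\frac{\log_2\ell}{\ell}.
\]
Let $(X_{n,j})_{n\ge1,j\in[2N]}$ be independent copies of $X$. The $N$-branching random walk, or $N$-BRW, is the sequence of configurations $\X(n)=\{\X_1(n)\le\dots\le\X_N(n)\}$ in which all particles start at $0$, and $\X(n)$ consists of the $N$ largest of the numbers
\[
\X_i(n-1)+X_{n,2i-1},\quad \X_i(n-1)+X_{n,2i},\qquad i\in[N].
\]
If $\E[X]<\infty$, then by subadditivity (see \cite[Proposition~2]{BG} and \cite{BM}) each $\X_i(n)/n$ converges almost surely and in $L^1$ to the \emph{speed}
\[
v_N=\inf_{n\ge1}\E[\X_N(n)]/n .
\]

\paragraph{The stairs process with ramps.}
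For $u\ge0$, let $q(u)=\max\{x:\P(X\ge x)\ge2^{-u}\}$, and put $a=q(\ell)$. Let $(S_t)_{t\ge0}$ be a random walk started at $0$ whose steps are distributed as $X\wedge a$. Define
\[
Q(t,u)=\max\{x:\P(S_t\ge x)\ge2^{-u}\},\qquad G(t)=Q(t,t-\ell)\quad(t\ge\ell).
\]
Thus $G(t)$ is the highest level reached at time $t$ by $2^\ell\approx N$ particles, in expectation, in a branching random walk with truncated jumps started from one particle. We call $G$ the \emph{ramp}.

Let $W_n=\max_{j\in[2N]}X_{n,j}$. For $n\ge\ell$, the \emph{stairs process with ramps} is
\begin{equation}\label{eq:R}
R(n)=\max\sum_{i=1}^k\big(G(t_i-t_{i-1})+W_{t_i}\big),
\end{equation}
where the maximum is over all \emph{admissible} sequences, that is, integers $0=t_0<t_1<\dots<t_k=n$ with $t_i-t_{i-1}\ge\ell$ for every $i$. If $\E[X]<\infty$, the sequence $\E[R(n)]$ is superadditive and $\E[R(n)]\le n(a+\E[W_1])$, so we may define
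\[
\rho_N=\lim_{n\to\infty}\E[R(n)]/n=\sup_{n\ge\ell}\E[R(n)]/n<\infty .
\]
With $0$ in place of $G$, \eqref{eq:R} is essentially the discretised stairs process of B\'erard and Maillard \cite{BM}.

\subsection{Statements of the results}

The letter $C$ denotes a constant which may change from line to line. Except in Corollary~\ref{cor:weibull} and its proof, it is \emph{universal}: it depends neither on $N$ and $n$ nor on the law of $X$.

The first theorem compares the two processes under no assumption at all.

\begin{theorem}\label{th:comparison}
For every law of $X$ on $\R_+$, every $N\ge3$, $n\ge\ell$ and $i\in[N]$,
\[
\P\big(|\X_i(n)-R(n)|>\eta^{1/5}R(n)\big)\le C\eta^{1/5},\qquad\text{where }\eta=\ep_N+\ell/n.
\]
\end{theorem}

Hence $\X_i(n)\sim R(n)$ in probability whenever $N\to\infty$ and $n/\log N\to\infty$, even if the law of $X$ varies with $N$ and $n$. Our main theorem gives the sharp form of this comparison for the speed.

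\begin{theorem}\label{th:main}
For every law of $X$ on $\R_+$ with $\E[X]<\infty$ and every $N\ge3$,
\begin{equation}\label{eq:main}
|v_N-\rho_N|\le C\ep_N\,\rho_N .
\end{equation}
More precisely, for all $n\ge\ell$ and $i\in[N]$,
\begin{equation}\label{eq:L1}
\E|\X_i(n)-R(n)|\le C(\ep_Nn+\ell)\rho_N .
\end{equation}
The order $\ep_N\asymp\log\log N/\log N$ in \eqref{eq:main} cannot be improved: if $N=2^\ell$ is large and $X$ is Bernoulli with parameter $1/N$, then $\rho_N\ge(1+\ep_N/2)v_N$.
\end{theorem}

When the mean is infinite, there is no need to let $N$ grow.

\begin{theorem}\label{th:infinite}
Suppose that $\E[X]=\infty$, fix $N$, and let $\Sigma_n=\sum_{k\le n}\sum_{j\le2N}X_{k,j}$. Then $\X_i(n)/\Sigma_n\to1$ in probability as $n\to\infty$, for every $i\in[N]$.

In particular, suppose that $h(x)=1/\P(X>x)$ is regularly varying with index $\alpha$, and let $h^{-1}$ be its generalised inverse.
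\begin{itemize}
\item If $0<\alpha<1$, then $(2N)^{-1/\alpha}\X_i(n)/h^{-1}(n)$ converges in law to the stable variable with Laplace transform $\exp(-\Gamma(1-\alpha)\lambda^\alpha)$.
\item If $\alpha=1$, then $\X_i(n)\sim2Nn\int_0^{h^{-1}(n)}\dd x/h(x)$ in probability.
\end{itemize}
\end{theorem}

We now give explicit consequences of Theorem~\ref{th:main}. Set
\[
L=\ell+\log_2\ell,\qquad c_N=q(L),\qquad m_N=\sup_{1\le u\le L}\frac{q(u)}u .
\]

\begin{corollary}\label{cor:explicit}
\begin{enumerate}
\item For every law with $\E[X]<\infty$ and every $N\ge3$,
\[
C^{-1}v_N\le m_N+N\,\E[(X-c_N)_+]\le Cv_N.
\]
\item Suppose that $\E[e^{\lambda X}]=\infty$ for all $\lambda>0$, and that the tail is rapidly varying: $\P(X>rx)=o(\P(X>x))$ as $x\to\infty$, for every $r>1$. Then $v_N\sim m_N$ as $N\to\infty$.
\end{enumerate}
\end{corollary}

For example, if $\log X$ is centred Gaussian with variance $\sigma^2$, then $v_N\sim e^{\sigma\sqrt{2\log N}}/\log_2N$. The error in \eqref{eq:main} is small enough to give lower order terms as well.

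\begin{corollary}\label{cor:weibull}
Suppose that $\P(X>x)=\exp(-x^\beta+O(\log x))$ as $x\to\infty$, with $0<\beta<1$. Let $\kappa_j$ be the $j$-th cumulant of $X$ and $\lambda_N=(\log N)^{1-1/\beta}$. Then, as $N\to\infty$,
\[
v_N=\frac{\log2}{\lambda_N}+\sum_{1\le j<\beta/(1-\beta)}\frac{\kappa_j}{j!}\,\lambda_N^{j-1}+O\big((\log N)^{1/\beta-2}\log\log N\big).
\]
\end{corollary}

Every term of the sum is of larger order than the error. The term $\E[X]$ appears for $\beta>1/2$, the term $\lambda_N\Var(X)/2$ for $\beta>2/3$, and so on.

\subsection{Heuristics and proof strategy}

We start from the picture of \cite{BM}, in which a particle that makes a large jump founds a tribe, and the tribe takes over the population $\ell$ steps later. Say that a tribe of $2^b$ particles is at \emph{level} $b$. Each time step raises the level by one, up to the ceiling $\ell$ imposed by selection. A tribe can also buy distance: the members who have moved by at least $Q(s,u)$ in $s$ steps form a fraction $2^{-u}$ of it, so keeping only them lowers the level by $u$. The level must stay non-negative.

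A jump larger than $a$ can typically be made only by a tribe which is close to the ceiling, and it resets the level to about $0$. Between two such jumps, at distance $t$ in time, the tribe must therefore climb from $0$ to $\ell$. This leaves a budget of $t-\ell$ to spend, which buys the distance $G(t)$. This explains \eqref{eq:R}. For polynomial tails the ramps are negligible, for a fixed light-tailed law only the ramps matter, and in general both terms have to be kept.

The upper bound on the $N$-BRW is a first moment argument. The lower bound is harder, because the definition of $G(t)$ ignores the requirement that the level remain in $[0,\ell]$ at intermediate times. We have no large deviation estimates for $S_t$, and we argue with its quantiles alone. We cut a ramp into $O(t/\ell)$ short pieces and reorder them so that the level stays in $[0,\ell]$. We then show that the $N$-BRW carries out each piece with a delay of $O(\log\ell)$ steps. These delays produce the error $\ep_N$.

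\subsection{Discussion}

The model goes back to Brunet and Derrida \cite{BD}. The following was known about its speed.
\begin{itemize}
\item For jumps with exponential moments, under a mild further condition, B\'erard and Gou\'er\'e \cite{BG} proved that $v_N$ converges to the speed of the branching random walk without selection, with a correction of order $(\log N)^{-2}$. Mallein \cite{Mal} found other corrections for reproduction laws with a stable spine.
\item For regularly varying tails, B\'erard and Maillard \cite[Theorem~1.2]{BM} obtained an equivalent of $v_N$ when $\E[X]<\infty$. For index $\alpha>1$ it is $\rho_\alpha h^{-1}(2N\log_2N)/\log_2N$, where $\rho_\alpha$ is the speed of a Poissonian stairs process. When $\E[X]=\infty$, they obtained the two limit laws of Theorem~\ref{th:infinite} in the iterated limit $n\to\infty$, then $N\to\infty$.\footnote{The arXiv version of \cite{BM} prints $(2N)^{-\alpha}$ where $(2N)^{-1/\alpha}$ is meant.} The genealogy in this regime was found by Penington, Roberts and Talyig\'as \cite{PRT}.
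\item Both \cite{BM} and \cite{PRT} ask what happens between these two regimes. Stretched exponential jumps have since been considered in the theses of Talyig\'as \cite{Tal} and Fr\k{a}czek \cite{Fra}. We have not been able to consult them in full, and we claim no novelty for the leading term of Corollary~\ref{cor:weibull}. Without selection, a change of behaviour at $\beta=2/3$ was found in \cite{DGH}.
\end{itemize}
We know of no earlier result that covers all laws, or that is uniform in the law.

To see how \cite{BM} fits in, let $\rho_N^0$ be the speed of \eqref{eq:R} with $0$ in place of $G$, and let
\[
\gamma(y)=\inf_{\lambda>0}\lambda^{-1}\log\big(2\E[e^{\lambda(X\wedge y)}]\big)
\]
be the speed of the branching random walk with jumps $X\wedge y$ and no selection. Proposition~\ref{prop:basic} below gives
\[
\max(\rho_N^0,\gamma(a))\le\rho_N\le\rho_N^0+\gamma(a).
\]
For regularly varying tails, the estimates in the proof of Corollary~\ref{cor:explicit} give $\gamma(a)=O(a/\ell)=o(c_N/\ell)$ and $\rho^0_N\ge c_N/(4\ell)$. Hence $v_N\sim\rho_N^0$, and we are back to the process without ramps.

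Some limitations should be stated. In general $\rho_N$ has no closed form that we know of, as is already the case for $\rho_\alpha$. For a fixed light-tailed law, \cite{BG} is more precise than \eqref{eq:main}. The exponent $1/5$ in Theorem~\ref{th:comparison} is not meant to be optimal. As in \cite{BM}, branching is binary and jumps are non-negative.

We take the stairs process and the tribe picture from \cite{BM}, and the monotone couplings from \cite{BG}. The use of cyclic shifts is a classical device of fluctuation theory \cite{Spi}.

\subsection{Organisation of the paper}

Section~\ref{sec:stairs} collects bounds on $\rho_N$. Section~\ref{sec:pieces} deals with the random walk $S$ only, and shows how to cut and reorder a ramp. In Section~\ref{sec:coupling} we bound the $N$-BRW from below and from above by time changes of $R$. The theorems and corollaries are proved in Section~\ref{sec:proofs}.

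\section{Properties of the stairs process with ramps}\label{sec:stairs}

We shall constantly use the following consequences of the definition of $Q$:
\begin{gather}
\P(S_s>Q(s,u))\le2^{-u}\le\P(S_s\ge Q(s,u)),\label{eq:Q1}\\
Q(s,u)+Q(s',u')\le Q(s+s',u+u'),\qquad 0\le Q(s,u)\le sa.\label{eq:Q2}
\end{gather}
In particular $Q$ is non-decreasing in each variable, and $G$ is non-negative and non-decreasing. The analogue of \eqref{eq:Q1} holds for $X$ and $q$, and $Q(1,\ell)=a$.

Let $V_r=\max(W_1,\dots,W_r)$, which is the largest of $2Nr$ jumps. Then
\begin{gather}
\P(V_r\ge q(u))\ge1-\exp(-2Nr2^{-u}),\label{eq:V1}\\
\E[V_r]\ge\tfrac18Nr\,\E[X;X>y]\qquad\text{if }\P(X>y)\le1/(Nr).\label{eq:V2}
\end{gather}
For \eqref{eq:V2}, restrict to the event that exactly one jump exceeds $y$, and use $(1-1/m)^{2m}\ge1/16$ for $m\ge2$.

\begin{proposition}\label{prop:basic}
Suppose that $\E[X]<\infty$ and let $w=\E[W_1]$.
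\begin{enumerate}
\item $G(t)\le\gamma(a)t$ for all $t\ge\ell$, and $\gamma(a)\le\rho_N$.
\item $\E[V_r]\le(\ell+r)\rho_N$ for all $r\ge1$.
\item $w\le\ell\rho_N$, $a\le2w$ and $N\E[X;X>a]\le8w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma=\gamma(a)$ and $\Lambda(\lambda)=\log\E[e^{\lambda(X\wedge a)}]$. For $\lambda>0$ we have $2^{-t}\le\P(S_t\ge G(t))\le e^{t\Lambda(\lambda)-\lambda G(t)}$, whence $G(t)\le\gamma t$. Now let $0\le x<\gamma$. Since $\Lambda(\lambda)\ge\max(0,\lambda\gamma-\log2)$,
\[
I(x):=\sup_{\lambda\ge0}(\lambda x-\Lambda(\lambda))\le(x/\gamma)\log2<\log2 .
\]
By Cram\'er's theorem, $t^{-1}\log\P(S_t\ge xt)\to-I(x)$ \cite[Corollary~2.2.19]{DZ}. Hence $R(t)\ge G(t)\ge xt$ for large $t$, which proves the first part.

For the second part, take $k$ consecutive blocks of $\ell+r$ times. In each block, choose among the last $r$ times the one with the largest $W$. This gives $\E[R(k(\ell+r)+\ell)]\ge k\E[V_r]$, and we let $k\to\infty$.

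The third part follows from $R(\ell)\ge W_\ell$, and from \eqref{eq:V1} and \eqref{eq:V2} with $r=1$, because $N\le2^\ell<2N$.
\end{proof}

\section{Cutting a ramp into pieces}\label{sec:pieces}

In this section and the next, we set $D=\lceil10\log_2\ell\rceil$, so that $2^{-D}\le\ell^{-10}$, and we assume that $N$ is so large that $\ell\ge100D$.

A \emph{piece} is a pair of integers $(s,u)$, with $s\ge1$ and $u\ge0$, such that
\[
\text{either}\quad s=1\text{ and }u\le\ell,\qquad\text{or}\quad s\le\ell/8\text{ and }u\le\ell/4 .
\]
Its \emph{length} is $s$ and its \emph{value} is $Q(s,u)$. The length and value of a list of pieces are obtained by summation. A \emph{schedule from $b$ to $\ell$} is a list of pieces $(s_i,u_i)_{i\le k}$ such that the levels $b_j=b+\sum_{i\le j}(s_i-u_i)$ all lie in $[0,\ell]$ and $b_k=\ell$. The main result of this section is the following.

\begin{proposition}\label{prop:schedule}
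For every $t\ge\ell$, there is a schedule from $0$ to $\ell$ with at most $160t/\ell$ pieces, length at most $t+120Dt/\ell$, and value at least $G(t)$.
\end{proposition}

For a set $I$ of time indices, let $S_I$ be the sum of the steps of $S$ with index in $I$. We first cut the ramp without paying attention to the levels.

\begin{lemma}\label{lem:cut}
For every $t\ge\ell$, there is a list of $k\le40t/\ell$ pieces with length $t$, value at least $G(t)$, and $\sum_i(s_i-u_i)\ge\ell-Dk$.
\end{lemma}

\begin{proof}
For an interval $I\subset[t]$, let $u(I)$ be the smallest integer $u\ge0$ such that $S_I\le Q(|I|,u)$. By \eqref{eq:Q1}, $\P(u(I)=u)\le2^{1-u}$. By \eqref{eq:Q2}, $u(I\cup J)\le u(I)+u(J)$ for adjacent intervals $I$ and $J$. Call $I$ \emph{allowed} if $(|I|,u(I))$ is a piece. Singletons are allowed, because $Q(1,\ell)=a$.

For each outcome in $A=\{S_t\ge G(t)\}$, choose a partition of $[t]$ into the smallest possible number $k$ of allowed intervals, and record the corresponding list $(s_i,u_i)_{i\le k}$. This list has length $t$ and value at least $G(t)$. The union of two adjacent intervals is not allowed, so $s_i+s_{i+1}+u_i+u_{i+1}>\ell/8$ for $i<k$. Therefore
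\begin{equation}\label{eq:count}
(k-1)\ell/16\le t+\textstyle\sum_iu_i .
\end{equation}

By independence, a given list is recorded with probability at most $\prod_i2^{1-u_i}$. There are at most $\ell(\ell+1)$ different pieces. If every recorded list satisfied $\sum_iu_i>t-\ell+Dk$, we would get
\[
\P(A)\le2^{\ell-t}\sum_{k\ge1}\big(2\ell(\ell+1)2^{-D}\big)^k<2^{\ell-t},
\]
contradicting \eqref{eq:Q1}. So some recorded list satisfies $\sum_iu_i\le t-\ell+Dk$. For this list, \eqref{eq:count} gives $k(\ell/16-D)\le2t$, and hence $k\le40t/\ell$.
\end{proof}

A single step with $u$ close to $\ell$ can only be used at a level close to $\ell$. We must therefore be able to reach the ceiling exactly, which is the purpose of the next lemma.

\begin{lemma}\label{lem:split}
Let $(s,u)$ be a piece and let $e$ be an integer with $1\le e<s-u$. There are non-negative integers $s_1,u_1,s_2,u_2$ such that
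\[
s_1+s_2=s,\quad u_1+u_2=u+D,\quad s_1-u_1=e,\quad Q(s_1,u_1)+Q(s_2,u_2)\ge Q(s,u).
\]
Moreover, $(s_1,u_1)$ is a piece, and so is $(s_2,u_2)$ unless $s_2=0$.
\end{lemma}

\begin{proof}
Suppose that there are no such integers. Let $A=\{S_s\ge Q(s,u)\}$, and let $\tau$ be the first $j\in[e,s]$ such that $S_j\le Q(j,j-e)$, with $\tau=\infty$ if there is none. By \eqref{eq:Q1},
\[
\P(\tau=\infty)\le2^{-(s-e)}\le2^{-u-1},\qquad\P(\tau=j)\le2^{1-(j-e)},
\]
where for the second bound we look at time $j-1$ if $j>e$.

Fix $j$ and put $u_2=u+D-(j-e)$. If $u_2\ge0$, then on $A\cap\{\tau=j\}$ our supposition gives
\[
S_s-S_j\ge Q(s,u)-Q(j,j-e)>Q(s-j,u_2).
\]
By independence, $\P(A,\tau=j)\le2^{1-(j-e)}2^{-u_2}=2^{1-u-D}$. This bound also holds if $u_2<0$. Summing over $j$, we obtain $\P(A)\le2^{-u}(1/2+2s2^{-D})<2^{-u}$, a contradiction.

For the last claim, note that $s\ge2$, so that $s\le\ell/8$. Also $u_1\le s_1$, and $u_2=u+e+D-s_1\le s_2+D\le\ell/4$.
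\end{proof}

\begin{lemma}\label{lem:order}
Let $b\in\{0,\dots,\ell\}$, and consider a list of $n$ pieces such that $b+\sum_i(s_i-u_i)\ge\ell+Dn$. Then there is a schedule from $b$ to $\ell$ with at most $2n$ pieces, the same length, and at least the same value.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, then $b=\ell$ and the empty schedule works. If $n\ge1$, the list contains a piece with $s>u$. If $b+s-u\le\ell$, we use this piece first and apply the induction hypothesis to the others.

Suppose that $b+s-u>\ell$. If $b<\ell$, we split the piece by Lemma~\ref{lem:split} with $e=\ell-b$. We use the first part, and return the second part to the list, discarding it if $s_2=0$. If $b=\ell$, we do nothing. In both cases we are now at level $\ell$, with a list of at most $n$ pieces satisfying $\sum_i(s_i-u_i)\ge D(n-1)$.

If one of these pieces has $u\ge s$, we use it next. The new level $\ell+s-u$ lies in $[0,\ell]$, and the induction hypothesis applies to the remaining pieces, of which there are at most $n-1$. Otherwise, we replace each piece $(s,u)$ by the piece $(s,s)$, whose value is at least as large, and use them all at level $\ell$.
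\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schedule}]
Take the $k$ pieces given by Lemma~\ref{lem:cut} and add $k$ copies of the piece $(3D,0)$. Then apply Lemma~\ref{lem:order} with $b=0$ and $n=2k$.
\end{proof}

The last lemma of this section shows that the cost $u$ of a piece can be paid at an even rate. Here, and only here, we let the steps of $S$ have an arbitrary law on $\R_+$ without atoms, and we define $Q$ from this law. Let $\bar F_j(y)=\P(S_j\ge y)$ and
\[
H(I)=-\log_2\bar F_{|I|}(S_I),\qquad H(\emptyset)=0.
\]
For non-empty $I$ we have $\P(H(I)\ge x)=2^{-x}$ for all $x\ge0$. Since $\bar F_{j+j'}(y+y')\ge\bar F_j(y)\bar F_{j'}(y')$, we have $H(I\cup J)\le H(I)+H(J)$ for disjoint $I$ and $J$.

\begin{lemma}\label{lem:cyclic}
Let $(s,u)$ be a piece with $s\ge2$. Let $\T$ be the set of sequences of $s$ steps such that
\[
S_s\ge Q(s,u)\qquad\text{and}\qquad H([j])\ge uj/s-D\quad\text{for all }j\in[s].
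\]
Then $\P(\T)\ge2^{-u}/(2s)$.
\end{lemma}

\begin{proof}
Let $A=\{S_s\ge Q(s,u)\}$. Then $\P(A)=2^{-u}$, and $H([s])\ge u$ on $A$. Arrange the indices on a circle. Let $B$ be the event that $\sum_IH(I)\le u+D$ for every partition of the circle into at most three arcs $I$. There are at most $s^3$ such partitions, and for each of them the terms of the sum are independent exponential variables. Hence
\[
\P(B^c)\le s^3(1+u+D)^22^{-u-D}\le2^{-u-1}.
\]
It is enough to show that on $A\cap B$ some cyclic shift of the steps lies in $\T$, since the $s$ shifts have the same law.

Write $H_j=H([j])$ and $H_0=0$. Choose $i\in\{0,\dots,s-1\}$ minimising $H_i-ui/s$. As $H_s\ge u$, it also minimises this quantity over $\{0,\dots,s\}$. Let $J$ be the arc formed by the $r$ indices that follow $i$. If $i+r\le s$, then $H(J)\ge H_{i+r}-H_i\ge ur/s$.

Otherwise $i+r=s+j$ with $1\le j\le i$, and the complement of $J$ is $(j,i]$. We have $H((i,s])\ge u-H_i$. On $B$, it follows that
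\[
H((j,i])\le u+D-H_j-H((i,s])\le D+H_i-H_j\le D+u(i-j)/s .
\]
Therefore $H(J)\ge u-H((j,i])\ge ur/s-D$.
\end{proof}

\section{Coupling the $N$-BRW with the stairs process with ramps}\label{sec:coupling}

We use three elementary properties of the $N$-BRW, which hold for every $N$.

\begin{description}
\item[Monotonicity.] Each $\X_i(n)$ is a non-decreasing function of the initial positions and of the jumps. Adding a constant to all initial positions, or to all jumps of one time step, translates the later configurations by this constant.
\item[Doubling.] If $k$ particles lie in $[y,\infty)$ at time $n$, then at least $\min(2k,N)$ do at time $n+1$. In particular $\X_1(n+\ell)\ge\X_N(n)$.
\item[Domination.] Suppose that $M$ particles lie in $[y,\infty)$ at some time. Start $M$ independent binary branching random walks from $y$, with steps stochastically smaller than $X$, and kill particles according to some rule depending on their past. The two systems can be coupled so that, as long as no generation of the killed system has had more than $N$ survivors, its $k$-th particle from the right is not above the $k$-th particle from the right of the $N$-BRW, for every $k$.
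\end{description}
The first two are immediate. For the third, match the particles by rank, give ordered jumps to the children of matched particles, and use induction on time, as in \cite[Lemma~1]{BG}.

In this section we assume that $\E[X]<\infty$, and we define the time change
\[
\varphi(k)=\lfloor(1+\theta)k\rfloor,\qquad\theta=1800D/\ell\le C\ep_N .
\]

\subsection{Lower bound}

For $b\in\{0,\dots,\ell\}$, let $Y_b(n)$ be the position at time $n$ of the particle of rank $\min(2^b,N)$, counted from the right. Thus $Y_0=\X_N$ and $Y_\ell=\X_1$. By doubling, $Y_b$ is non-decreasing in time.

\begin{lemma}\label{lem:execute}
Let $(s,u)$ be a piece, and suppose that $b$ and $b'=b+s-u$ both lie in $\{0,\dots,\ell\}$. For every $n\ge0$, we have $Y_{b'}(n+s+10D)\ge Y_b(n)$ and
\[
\P\big(Y_{b'}(n+s+10D)<Y_b(n)+Q(s,u)\big)\le2^{-D}.
\]
\end{lemma}

\begin{proof}
The first claim follows from doubling, since $b'\le b+s$. For the second, we condition on $\X(n)$ and write $y=Y_b(n)$.

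\underline{Case $s=1$.} From time $n$ on, the top $\min(2^b,N)\ge2^{b-1}$ particles lie in $[y,\infty)$. At each step, the number $Z$ of their children which jump by at least $Q(1,u)$ is binomial, with mean $\mu\ge2^{b-u}=2^{b'-1}\ge1/2$. By the Paley--Zygmund inequality, $\P(Z>\mu/2)\ge\mu/(4(\mu+1))\ge1/12$. Hence $Z>2^{b'-2}$ at one of the next $8D$ steps, except with probability $(11/12)^{8D}\le2^{-D}$. Two further steps of doubling complete the proof in this case.

\medskip
Now let $s\ge2$, so that $s\le\ell/8$ and $u\le\ell/4$. Add an independent uniform variable on $[0,\delta]$ to each step of $S$ and to each jump made after time $n$. This does not decrease $Q(s,u)$, and it moves the particles by at most $\delta$ per time step. Letting $\delta\to0$ at the end, we may therefore assume that the steps of $S$ have no atoms, so that Lemma~\ref{lem:cyclic} applies. The branching random walks below have the same step law as $S$.

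\underline{Case $s\ge2$, $b>\ell/2$.} Start $M=2^{b-3D}$ branching random walks from $y$. Kill a particle of generation $j\le s$ if its steps satisfy $H([j])<uj/s-D$. The expected number of survivors in generation $j$ is at most
\[
M2^j2^{D-uj/s}=2^{b+(s-u)j/s-2D}\le2^{\max(b,b')-2D}\le2N2^{-2D}.
\]
So no generation has more than $N$ survivors, except with probability $2s2^{-2D}$.

Let $Z$ be the number of particles of generation $s$ whose steps lie in $\T$. They all survive and lie at or above $y+Q(s,u)$. We have $\E[Z]=M2^s\P(\T)\ge2^{b'-3D}/(2s)$. Since $Z$ is a sum of $M$ independent variables with values in $[0,2^s]$,
\[
\frac{\Var Z}{\E[Z]^2}\le\frac{2^s}{\E[Z]}\le2s2^{u+3D-b}\le2s2^{-2D}.
\]
By Chebyshev's inequality, $Z\ge\E[Z]/2\ge2^{b'-4D}$, except with probability $8s2^{-2D}$. We conclude by domination, followed by $4D$ steps of doubling.

\underline{Case $s\ge2$, $b\le\ell/2$.} After $3D$ steps of doubling, $M=2^{b+3D}$ particles lie in $[y,\infty)$. Start $M$ branching random walks from $y$. As $M2^s\le N$, no killing is needed. Let $Z$ be the number of particles of generation $s$ whose steps, \emph{read backwards}, lie in $\T$. Then $\E[Z]\ge2^{b'+3D}/(2s)$.

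Let $Z_1$ be the contribution of one tree. Given a particle $z$ of generation $s$, at most $2^r$ particles $z'$ of that generation have their last common ancestor with $z$ in generation $s-r$. The last $r$ steps of such a $z'$ are independent of the steps of $z$. For $z'$ to be counted, these $r$ steps must satisfy $H\ge ur/s-D$. Consequently,
\[
\E[Z_1^2]\le\E[Z_1]\sum_{r=0}^s2^{r+D-ur/s}\le\E[Z_1](s+1)2^{D+b'},
\]
where we used $b'\ge\max(0,s-u)$. Hence $\Var Z/\E[Z]^2\le2s(s+1)2^{-2D}$. So $Z\ge\E[Z]/2\ge2^{b'}$, except with probability $8s(s+1)2^{-2D}$, and we conclude by domination.

In the last two cases, the total probability of failure is less than $2^{-D}$.
\end{proof}

Let $R'$ be the process defined by \eqref{eq:R} from the variables $(W_{\varphi(k)})_{k\ge1}$. It has the same law as $R$.

\begin{proposition}\label{prop:lower}
For every $k\ge\ell$, there is a random variable $\Delta\ge0$ with $\E[\Delta]\le\varphi(k)\rho_N/\ell$ such that
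\[
\X_N(\varphi(k))\ge R'(k)-\Delta .
\]
\end{proposition}

\begin{proof}
Let $F$ be the number of quadruples $(n,b,s,u)$ as in Lemma~\ref{lem:execute}, with $n<\varphi(k)$, for which $Y_{b'}(n+s+10D)<Y_b(n)+Q(s,u)$. Set $\Delta=\ell aF$. Then $\E[F]\le\varphi(k)(\ell+1)^32^{-D}$, and $a\le2\ell\rho_N$ by Proposition~\ref{prop:basic}. This gives the bound on $\E[\Delta]$.

Let $(t_i)$ be any admissible sequence ending at $k$. Fix $i$ and write $t=t_i-t_{i-1}$. Take the schedule of Proposition~\ref{prop:schedule} for $t$. Run its pieces one after the other, starting at time $\varphi(t_{i-1})$ from level $0$ and allotting $s+10D$ steps to a piece $(s,u)$. This takes at most
\[
t+1720Dt/\ell\le(1+\theta)t-2\le\varphi(t_i)-\varphi(t_{i-1})-1
\]
steps. Each piece advances the position by at least its value, unless it is counted in $F$. In that case the advance is still non-negative, so the loss is at most $Q(s,u)\le\ell a$. If $F_i$ is the number of such pieces, then
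\[
\X_1(\varphi(t_i)-1)\ge\X_N(\varphi(t_{i-1}))+G(t)-\ell aF_i.
\]
Moreover $\X_N(\varphi(t_i))\ge\X_1(\varphi(t_i)-1)+W_{\varphi(t_i)}$. We sum over $i$ and use $\sum_iF_i\le F$. The argument is pathwise, so it applies to the sequence which achieves the maximum $R'(k)$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
Let $1\le T\le\ell^2$ and $T'=\varphi(T)+4\ell+2D$. Then
\[
\E[\X_N(T)]\le\E[R(T')]+\rho_N.
\]
\end{proposition}

\begin{proof}
As in \cite{BG}, we realise the $N$-BRW inside a forest of $N$ independent branching random walks: at each time, we retain the $N$ right-most among the $2N$ children of the particles retained before. Given the first $n$ generations, the subtrees rooted in generation $n$ are independent branching random walks without selection. The \emph{truncated jump} of a particle $z$ is $X_z\wedge a$, where $X_z$ is its jump.

A \emph{founder} is a child of a retained particle, born at a time in $[T]$, whose jump exceeds $a$. The expected number of founders is at most $2T$. A founder $z$ is \emph{bad} if, for some $r\in[T]$, it has a descendant $z'$ in the forest, $r$ generations later, such that $X_{z'}>a$ and one of the following holds:
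\begin{itemize}
\item $r<\ell-D$;
\item $r\ge\ell-D$, and the $r-1$ truncated jumps strictly between $z$ and $z'$ sum to more than $Q(r-1,r+D-\ell)$.
\end{itemize}
For each $r$ there are $2^r$ choices of $z'$, and $\P(X>a)\le2^{-\ell}$. In both cases, the expected number of such $z'$ is thus at most $2^{-D}$. Given the forest up to its birth, including its own jump, a founder is therefore bad with probability at most $T2^{-D}$.

Let $E$ be the event that no founder is bad and that, for all $0\le n<T$ and $r\in[T]$, the truncated jumps sum to at most $Q(r,r+\ell+D)$ along every line of $r$ generations issued from a particle retained at time $n$. For each pair $(n,r)$, the latter condition fails with probability at most $N2^r2^{-r-\ell-D}\le2^{-D}$. Hence $\P(E^c)\le3T^22^{-D}$.

Let $\psi(t)=\varphi(t)+2\ell+D$. Put $W''_{\psi(t)}=W_t$ for $t\in[T]$, and let the other $W''_n$ be independent copies of $W_1$. Let $R''$ be defined by \eqref{eq:R} from $W''$, so that it has the law of $R$. Note that
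\begin{equation}\label{eq:gaps}
\psi(t+r)-\psi(t)\ge r+D\ge\ell\qquad\text{if }r\ge\ell-D,
\end{equation}
and that $\psi(t)\ge t+2\ell+D$ and $T'-\psi(t)\ge T-t+2\ell+D$ for $t\in[T]$.

Consider the ancestral line of the right-most retained particle at time $T$. Let $t_1<\dots<t_k$ be the birth times of the founders on this line. Their jumps are at most $W_{t_1},\dots,W_{t_k}$, and all the other jumps on the line are at most $a$. On $E$, the gaps $t_i-t_{i-1}$ are at least $\ell-D$ for $i\ge2$. We also have
\[
Q(r-1,r+D-\ell)\le G(r+D),\qquad Q(r,r+\ell+D)\le G(r+2\ell+D).
\]
Thus, on $E$ and if $k\ge1$,
\[
\X_N(T)\le G(t_1+2\ell+D)+\sum_{i=2}^kG(t_i-t_{i-1}+D)+G(T-t_k+2\ell+D)+\sum_{i=1}^kW_{t_i}\le R''(T'),
\]
as is seen from the admissible sequence $0,\psi(t_1),\dots,\psi(t_k),T'$. On $E$ and if $k=0$, we simply have $\X_N(T)\le G(T')\le R''(T')$.

Outside $E$, the founders on the line which are not bad are still at least $\ell-D$ generations apart. By \eqref{eq:gaps}, their jumps sum to at most $R''(T')$. In all cases, then,
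\[
\X_N(T)\le R''(T')+Ta\Ind_{E^c}+\sum_{z\text{ bad founder}}X_z .
\]
By Proposition~\ref{prop:basic}, the last two terms have total expectation at most
\[
\big(3T^3a+2NT^2\E[X;X>a]\big)2^{-D}\le22\ell^6w2^{-D}\le\rho_N.\qedhere
\]
\end{proof}

\section{Proof of the theorems and corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $\rho=\rho_N$ and $\ep=\ep_N$. We shall prove \eqref{eq:L1}, together with the bounds
\begin{equation}\label{eq:means}
\E[\X_N(n)]\le n\rho+C(\ep n+\ell)\rho,\qquad \E[R(n)]\ge n\rho-C(\ep n+\ell)\rho,\qquad n\ge\ell.
\end{equation}
Then \eqref{eq:main} follows on dividing \eqref{eq:L1} by $n$ and letting $n\to\infty$. If $\ell<100D$, then $N$ is bounded, and all these claims follow from $\E[\X_N(n)]\le nw\le n\ell\rho$ and $0\le\E[R(n)]\le n\rho$. So we assume that $\ell\ge100D$.

By Proposition~\ref{prop:upper}, $\E[\X_N(T)]\le((1+\theta)T+5\ell)\rho$ for $T\le\ell^2$. By monotonicity, $\E[\X_N(n)]$ is subadditive. Cutting $[n]$ into $\lceil n/\ell^2\rceil$ intervals of length at most $\ell^2$ gives the first bound in \eqref{eq:means}.

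Next, dividing by $\varphi(k)$ in Proposition~\ref{prop:lower} and letting $k\to\infty$ gives $v_N\ge(1-C\ep)\rho$. Let $\ell\le n\le\ell^2$, and let $T\ge1$ be the largest integer with $T'\le n-\ell$. If there is none, then $n\le C\ell$ and the second bound in \eqref{eq:means} is trivial. Otherwise $T\ge n-C(\ep n+\ell)$, and Proposition~\ref{prop:upper} gives
\[
\E[R(n)]\ge\E[R(T')]\ge\E[\X_N(T)]-\rho\ge Tv_N-\rho\ge n\rho-C(\ep n+\ell)\rho .
\]
For $n>\ell^2$, we cut $[n]$ into intervals with lengths between $\ell^2/3$ and $\ell^2$, and use superadditivity. This proves \eqref{eq:means}.

To prove \eqref{eq:L1}, let $k$ be the largest integer with $\varphi(k)+\ell\le n$. If $k<\ell$, then $n\le C\ell$ and \eqref{eq:L1} follows from the upper bounds on the two means. Otherwise, let $Z=R'(k)-\Delta$. By Proposition~\ref{prop:lower} and doubling, $\X_i(n)\ge Z$. We also have $R(n)\ge R'(k)\ge Z$, because $\varphi$ does not shorten gaps and $G$ is non-negative and non-decreasing. By \eqref{eq:means}, $\E[Z]\ge n\rho-C(\ep n+\ell)\rho$. Hence
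\[
\E|\X_i(n)-R(n)|\le\E[\X_N(n)]+\E[R(n)]-2\E[Z]\le C(\ep n+\ell)\rho .
\]

It remains to treat the example, in which $a=1$. Let $r=\ell+2-\lfloor\log_2\ell\rfloor$. Then $\P(S_r\ge1)\ge r/(2N)\ge2^{-r}$, so $Q(r,r)\ge1$. By \eqref{eq:Q2}, $G(\ell+kr)\ge k$ for all $k$, whence $\rho_N\ge1/r$.

On the other hand, let $\sigma_k$ be the first time at which $\X_N$ equals $k\ge1$. Let $Z_j$ be the number of particles at $k$ at time $\sigma_k+j$ if $\sigma_{k+1}>\sigma_k+j$, and $0$ otherwise. A binomial variable of mean at most $2$, conditioned to be positive, has mean at most $3$. So $\E[Z_0]\le3$. On average two jumps of size one occur at each step, so $\E[Z_{j+1}]\le2\E[Z_j]+2$, and therefore $\E[Z_j]\le5\cdot2^j$. It follows that
\[
\P(\sigma_{k+1}-\sigma_k\le j)\le\frac2N\sum_{i<j}\E[Z_i]\le10\cdot2^{j-\ell}.
\]
Summing over $0\le j<\ell$ gives $\E[\sigma_{k+1}-\sigma_k]\ge\ell-10$. The increments of $\sigma_k$ are dominated by geometric variables of parameter $1/N$, so the almost sure convergence $\sigma_k/k\to1/v_N$ also holds in $L^1$. Thus $\rho_N/v_N\ge(\ell-10)/r\ge1+\ep_N/2$ for large $\ell$.
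\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
We may assume that $\eta$ is smaller than any given universal constant. Set
\[
K=\eta^{-1/5},\qquad B=\lceil\eta^{-3/5}\rceil,\qquad M=q(\log_2(2Nn/K)).
\]
Since $K\le n/\ell$, we have $M\ge a$. Bars will denote the objects built from the truncated jumps $X_{k,j}\wedge M$, and $\bar\rho$ the speed of $\bar R$. This truncation changes neither $a$ nor $G$, and \eqref{eq:L1} and \eqref{eq:means} apply to the truncated system. Call a time $k$ \emph{giant} if $W_k>M$. This has probability at most $K/n$. With $\mathcal E=\sum_{k\le n}(W_k-M)_+$, monotonicity gives
\begin{equation}\label{eq:above}
\X_N(n)\le\bar\X_N(n)+\mathcal E,\qquad R(n)\le\bar R(n)+\mathcal E .
\end{equation}

For the converse bounds, cut $[n]$ into $B$ intervals, called blocks, whose lengths differ by at most one. These lengths are at least $3\ell$. Let $\Omega$ be the event that each block contains at most one giant time, and that no giant time is among the first $\ell$ or the last $\ell$ times of its block. Then
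\[
\P(\Omega^c)\le4K^2/B+2\ell BK/n\le C\eta^{1/5}.
\]

Let $Z$ stand for either $\X_1$ or $R$. For a block $I$, let $Z(I)$ be the final value of this process when it is started afresh and driven by the jumps of $I$. Then $Z(n)\ge\sum_IZ(I)$. If $I$ contains no giant time, then $Z(I)=\bar Z(I)$. On $\Omega$, if $k\in I$ is giant, then $Z(I)\ge W_k$.

Let $\bar Z^k(I)$ be the value of $\bar Z(I)$ when all the jumps at time $k$ are replaced by $0$. It is independent of $W_k$, and $\bar Z(I)-M\le\bar Z^k(I)\le\bar Z(I)$. Therefore, on $\Omega$,
\begin{equation}\label{eq:below}
Z(n)\ge\sum_I\bar Z(I)-\Delta_Z+\mathcal E,\qquad\text{where }\Delta_Z=\sum_I\sum_{k\in I}\Ind_{W_k>M}\bar Z^k(I).
\end{equation}
As $\E[\bar Z(I)]\le C\bar\rho n/B$, we have $\E[\Delta_Z]\le C\bar\rho nK/B$.

By \eqref{eq:L1}, \eqref{eq:means} and the inequality $\sum_I\bar R(I)\le\bar R(n)$, each of the variables $\bar\X_N(n)$, $\sum_I\bar R(I)$ and $\sum_I\bar\X_1(I)$ is within $L^1$-distance $C(\ep_Nn+B\ell)\bar\rho$ of $\bar R(n)$. Subtracting \eqref{eq:below} from \eqref{eq:above}, the term $\mathcal E$ cancels, and we get
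\begin{equation}\label{eq:diff}
\E\big[|\X_i(n)-R(n)|\Ind_\Omega\big]\le C(\ep_Nn+B\ell+nK/B)\bar\rho\le C\eta^{2/5}n\bar\rho .
\end{equation}
If $\bar\rho=0$, this finishes the proof. Otherwise, we still need to bound $R(n)$ from below.

By \eqref{eq:means}, there is a universal integer $p$ such that $\E[\bar R(p\ell)]\ge p\ell\bar\rho/2$. By Proposition~\ref{prop:basic}, $\bar R(p\ell)\le p(\ell\bar\rho+M)$. Now $R(n)$ is at least a sum of $\lfloor n/(p\ell)\rfloor-1$ independent copies of $\bar R(p\ell)$, and this sum has mean at least $n\bar\rho/4$. Chebyshev's inequality gives
\[
\P(R(n)<n\bar\rho/8)\le16p\,\frac{\ell\bar\rho+M}{n\bar\rho}.
\]
By Proposition~\ref{prop:basic} and \eqref{eq:V1}, we have $2\ell\bar\rho\ge\E[\bar V_\ell]\ge MK\ell/(2n)$, so that $M\le4n\bar\rho/K$. The last probability is thus at most $C\eta^{1/5}$. Together with \eqref{eq:diff} and Markov's inequality, this proves the theorem.
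\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:infinite}]
Clearly $\X_N(n)\le\Sigma_n$. Rank the $2Nn$ jumps as $Z_1\ge Z_2\ge\cdots$, breaking ties at random. Call a jump made at time $k$ \emph{dominant} if $k\le n-\ell$ and no jump ranked before it is made at a time in $[k-\ell,k+\ell]$. Dominant jumps are more than $\ell$ steps apart, and $\X_1(k+\ell)\ge\X_N(k)\ge\X_1(k-1)+W_k$. So $\X_1(n)$ is at least the sum of the dominant jumps.

Given the values $(Z_r)$, the jumps are arranged uniformly at random. Hence the jump of rank $r$ fails to be dominant with conditional probability at most $(2\ell+1)r/n$. For $\delta>0$, with the convention $0/0=0$, it follows that
\[
\E\Big[\frac{\Sigma_n-\X_1(n)}{\Sigma_n}\Big]\le(2\ell+1)\delta+\E\Big[\frac1{\Sigma_n}\sum_{r>\delta n}Z_r\Big].
\]
Choose $y$ with $2N\P(X>y)<\delta$. By the law of large numbers, almost surely, $\Sigma_n/n\to\infty$, and for large $n$ we have $Z_r\le y$ for all $r>\delta n$. The last expectation thus tends to $0$ by dominated convergence. Letting $\delta\to0$ proves the first claim.

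For regularly varying tails, we use the classical limit theorems for a sum of $m$ independent copies of $X$ \cite[Section~XVII.5]{Fel}. If $\alpha<1$, this sum divided by $h^{-1}(m)$ converges to the stated stable law. If $\alpha=1$, it is equivalent in probability to $m\int_0^{h^{-1}(m)}\dd x/h(x)$. We take $m=2Nn$, and note that $h^{-1}$ is regularly varying with index $1/\alpha$ and that for $\alpha=1$ the integral is slowly varying in $m$.
\end{proof}

Both corollaries use the following bound, valid for all $y\ge0$:
\begin{equation}\label{eq:trunc}
v_N\le\gamma(y)+2N\E[(X-y)_+].
\end{equation}
To prove it, apply the first inequality in \eqref{eq:above} with truncation level $y$. The expectation of $\sum_ie^{\lambda\bar\X_i(n)}$ is at most $N(2\E[e^{\lambda(X\wedge y)}])^n$. By Jensen's inequality, the truncated system therefore has speed at most $\gamma(y)$.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
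We begin with upper bounds. The variable $X$ has the law of $q(U)$, where $\P(U>u)=2^{-u}$. For $K\ge1$ and $0<\delta<1$,
\[
q(U\wedge L)\le q(K)+m_NU\Ind_{U>K},\qquad\E\big[2^{(1-\delta)U\Ind_{U>K}}\big]\le1+2^{-\delta K}/\delta.
\]
Taking $\lambda=(1-\delta)(\log2)/m_N$ in the definition of $\gamma$ (if $m_N=0$, then $\gamma(c_N)=0$), we get
\begin{equation}\label{eq:gammaup}
\gamma(c_N)\le q(K)+m_N\,\frac{1+\log_2(1+2^{-\delta K}/\delta)}{1-\delta}.
\end{equation}
With $K=1$ and $\delta=1/2$, this gives $\gamma(c_N)\le Cm_N$. The first inequality of part~1 now follows from \eqref{eq:trunc}.

For lower bounds, let $1\le u\le\ell$. Then $\E[e^{\lambda(X\wedge a)}]\ge\max(1,2^{-u}e^{\lambda q(u)})$. Treating separately the cases $\lambda q(u)\le u\log2$ and $\lambda q(u)>u\log2$, we find
\begin{equation}\label{eq:gammalow}
\rho_N\ge\gamma(a)\ge q(u)/u,\qquad 1\le u\le\ell .
\end{equation}
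Proposition~\ref{prop:basic}, with \eqref{eq:V1} and \eqref{eq:V2} for $r=\ell$, gives $\rho_N\ge c_N/(4\ell)$ and $\rho_N\ge N\E[X;X>c_N]/16$. Since $q(u)/u\le c_N/\ell$ for $\ell\le u\le L$, it remains to check that $\rho_N\le Cv_N$. For large $N$ this follows from \eqref{eq:main}. For bounded $N$, we have $\rho_N\le a+w\le3w$. Moreover $v_N\ge w/(\ell+1)$, because $\X_N(n+\ell+1)\ge\X_N(n)+W_{n+\ell+1}$. This proves part~1.

We turn to part~2. As $X$ has no exponential moment, $m_N\to\infty$. Letting $N\to\infty$, then $K\to\infty$, then $\delta\to0$ in \eqref{eq:gammaup} gives $\gamma(c_N)\le(1+o(1))m_N$.

Next, $q(u+1)/q(u)\to1$ as $u\to\infty$. Indeed, if $q(u+1)>rq(u)$ with $r>1$, then $\P(X>rq(u))\ge2^{-u-1}\ge\P(X>q(u))/2$, which rapid variation excludes for large $u$. By dominated convergence,
\[
N\E[(X-c_N)_+]=N\log2\int_L^\infty(q(u)-q(L))2^{-u}\,\dd u=o(c_N/\ell)=o(m_N).
\]
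So $v_N\le(1+o(1))m_N$ by \eqref{eq:trunc}.

Conversely, Proposition~\ref{prop:basic} and \eqref{eq:V1}, with $r=\lceil\delta\ell\rceil$ and $u=L-K$, give
\[
\rho_N\ge\big(1-e^{-\delta2^K}\big)\,\frac{q(L-K)}{\ell+\lceil\delta\ell\rceil}.
\]
Since $q(L-K)\sim c_N$ and $K,\delta$ are arbitrary, $\rho_N\ge(1-o(1))c_N/\ell$. With \eqref{eq:gammalow}, this gives $\rho_N\ge(1-o(1))m_N$, and we conclude by \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weibull}]
In this proof, constants may depend on the law of $X$, and we write $\ep=\ep_N$. We have $a^\beta=\log N+O(\log\ell)$. If $y^\beta=\log N+K_0\log\ell$ with $K_0$ a large constant, then $N\E[(X-y)_+]=O(1/\ell)$, so that
\[
(1-C\ep)\gamma(a)\le v_N\le\gamma(y)+O(1/\ell)
\]
by Theorem~\ref{th:main}, Proposition~\ref{prop:basic} and \eqref{eq:trunc}. It is therefore enough to prove the expansion for $\gamma(y)$, whenever $y^\beta=\log N+O(\log\ell)$. For such $y$, we have $y^{\beta-1}=\lambda_N(1+O(\ep))$.

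Let $J=\lceil\beta/(1-\beta)\rceil$, so that $\lambda_N^J\le1/\log N$. Define
\[
P(\lambda)=\sum_{0\le j<J}\frac{\lambda^j\E[X^j]}{j!},\qquad g(\lambda)=\frac{\log(2P(\lambda))}\lambda=\frac{\log2}\lambda+\sum_{1\le j<J}\frac{\kappa_j}{j!}\lambda^{j-1}+O(\lambda^{J-1}).
\]
The function $g$ is decreasing near $0$, and $g(\lambda_N(1+O(\ep)))=g(\lambda_N)+O(\ep/\lambda_N)$. We must show that $\gamma(y)=g(\lambda_N)+O(\ep/\lambda_N)$. Let $K$ be a large constant.

For the upper bound, take $\lambda=\lambda_N(1-K\ep)$, so that $\lambda y^{1-\beta}\le1-K\ep/2$. For $x\le y/2$ we have $\lambda x-x^\beta\le-(1-2^{\beta-1})x^\beta$. For $y/2\le x\le y$ we have $\lambda x-x^\beta\le-(K/8)\log_2\ell$. As $y$ is bounded by a power of $\ell$, it follows for $K$ large that
\[
\E\big[(X\wedge y)^Je^{\lambda(X\wedge y)}\big]=\int_0^y(Jx^{J-1}+\lambda x^J)e^{\lambda x}\,\P(X>x)\,\dd x=O(1).
\]
By Taylor's formula, $\E[e^{\lambda(X\wedge y)}]\le P(\lambda)+O(\lambda^J)$. Hence $\gamma(y)\le g(\lambda_N)+O(\ep/\lambda_N)$.

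For the lower bound, let $\lambda_+=\lambda_N(1+K\ep)$. If $\lambda\le\lambda_+$, then $\E[e^{\lambda(X\wedge y)}]\ge P(\lambda)-O(\lambda N^{-1/2})$, so that
\[
\lambda^{-1}\log\big(2\E[e^{\lambda(X\wedge y)}]\big)\ge g(\lambda_+)-O(N^{-1/2}).
\]
If $\lambda>\lambda_+$, we use $\E[e^{\lambda(X\wedge y)}]\ge e^{\lambda y}\P(X>y)$ and obtain, for $K$ large,
\[
\lambda^{-1}\log\big(2\E[e^{\lambda(X\wedge y)}]\big)\ge y-\frac{y^\beta+C\log y}{\lambda_+}\ge\ep y.
\]
This is of order $(\log\ell)/\lambda_N$, and so exceeds $g(\lambda_N)$ for large $N$. Thus $\gamma(y)\ge g(\lambda_N)-O(\ep/\lambda_N)$, which completes the proof.
\end{proof}

\end{document}
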